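\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
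\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title{The Lebesgue decomposition for mixtures of classical and free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite graph $\Gamma$ determines an additive convolution $\boxplus_\Gamma$, in which adjacent variables are classically independent and non-adjacent variables are free. Suppose that no vertex is adjacent to all the others. We prove that the $\Gamma$-convolution of arbitrary probability measures, none of them a point mass, is the sum of an absolutely continuous measure and finitely many atoms, and that each atom is a sum of atoms of the inputs. The condition on the graph is necessary. This extends Belinschi's theorem on free convolution to operations for which no linearizing transform is known. We also prove a concentration inequality that gives a criterion for bounded density, and we rule out singular continuous parts for mixtures of free, monotone, and Boolean convolution on digraphs in which every vertex lies on a cycle. As an application, the Cayley graph of every infinite right-angled Coxeter group has purely absolutely continuous spectrum.
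\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Classical and free convolution differ sharply in their regularity. The classical convolution of a singular continuous measure with a Bernoulli distribution is again singular continuous. By contrast, the free convolution of two measures that are not point masses has only finitely many atoms, by Bercovici and Voiculescu \cite{BV1998}, and no singular continuous part, by Belinschi \cite{Belinschi2008}. Both results rest on the complex-analytic description of free convolution by subordination functions.

Several theories combine different independences in one family of variables. M{\l}otkowski \cite{Mlo2004} mixed classical and free independence according to a graph. This notion, also called $\varepsilon$-independence \cite{SpWys2016}, is the independence of the vertex algebras in a graph product of operator algebras \cite{CF2017}. Jekel and Liu \cite{JL2020} and Jekel, Oussi, and Wysocza\'nski \cite{JOW2024} mixed free, monotone, and Boolean independence according to a digraph, and Gilliers and Jekel \cite{GJ2026} gave a mixture of all five natural independences. General limit theorems for digraphs were proved in \cite{JOW2024}. Central limit theorems for graphs were proved by C\'ebron, Oliveira Santos, and Youssef \cite{COSY2024}, who also showed that the limit laws are absolutely continuous.

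Much less is known about the convolutions themselves. Digraph convolutions satisfy a finite system of scalar fixed-point equations. As pointed out in \cite[\S 1.3]{JOW2024}, a comparable analytic theory is missing for $\varepsilon$-independence, and the same obstacle is named in \cite{GJ2026}. Charlesworth and Jekel \cite{CJ2025} classified the type I factor summands of graph products. They showed that a sum of $\varepsilon$-independent variables may have an eigenvalue even when the algebra is diffuse, and they left the atoms of graph convolutions as an open problem. If the graph is built from single vertices by joins and disjoint unions, then the convolution is an iteration of classical and free convolutions, and \cite{BV1998,Belinschi2008} apply. This excludes even the path on four vertices. In general one only has a free product with amalgamation over an infinite-dimensional non-commutative algebra, and such a structure does not by itself imply any regularity.

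Our goal is to determine the form of the Lebesgue decomposition without using a transform. The results are general in two respects:
\begin{itemize}
\item \textbf{The graph.} We treat every finite graph for which the conclusion can hold.
\item \textbf{The measures.} We make no assumption on moments, supports, or regularity, and we allow arbitrarily large atoms.
\end{itemize}

\subsection{Results}

Let $\Gamma = (V,E)$ be a finite simple graph. We write $v \sim w$ if $v$ and $w$ are adjacent, and $v \perp w$ if they are distinct and not adjacent. A vertex is \emph{central} if it is adjacent to every other vertex. Given probability measures $(\mu_v)_{v \in V}$ on $\R$, the graph product contains self-adjoint, possibly unbounded, variables $X_v$ with laws $\mu_v$. They are classically independent when $v \sim w$ and free when $v \perp w$. The convolution $\boxplus_\Gamma((\mu_v)_{v \in V})$ is the law of $\sum_v X_v$ (see \S \ref{sec: prelim}). A measure is \emph{non-degenerate} if it is not a point mass. We write $\At(\nu)$ for the set of atoms of $\nu$, and
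\[
\Sigma = \Bigl\{ \sum_{v \in V} s_v : s_v \in \At(\mu_v) \Bigr\}.
\]

\begin{theorem} \label{thm: main}
Let $\Gamma$ be a finite graph with no central vertex, and let $(\mu_v)_{v \in V}$ be non-degenerate probability measures on $\R$. Then $\boxplus_\Gamma((\mu_v)_{v \in V})$ is the sum of an absolutely continuous measure and finitely many atoms. All the atoms lie in $\Sigma$.
\end{theorem}

Thus it is enough for each variable to be free from one other variable. The conclusion fails for every graph with a central vertex (Example \ref{ex: central}).

Our second result is quantitative. For $\delta > 0$, let $m_v(\delta) = \sup_s \mu_v([s-\delta,s+\delta])$. As $\delta \to 0$, this decreases to the mass $m_v$ of the largest atom of $\mu_v$ (or to $0$ if there are no atoms). Call weights $\lambda_v \geq 0$ \emph{admissible} if $\sum_{v \in K} \lambda_v \leq 1$ for every clique $K$ of $\Gamma$.

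\begin{theorem} \label{thm: concentration}
Let $\Gamma$ be any finite graph, let $\mu = \boxplus_\Gamma((\mu_v)_{v \in V})$, and let $(\lambda_v)_{v \in V}$ be admissible. For every bounded interval $I$ and every $\delta > 0$,
\[
\mu(I) \Bigl( \mu(I) - 1 + \sum_{v \in V} \lambda_v (1 - m_v(\delta)) \Bigr) \leq \frac{|I|}{\sqrt{2}\, \delta} \sum_{v \in V} \lambda_v.
\]
In particular, put $\kappa = \sum_v \lambda_v(1 - m_v)$. Every atom of $\mu$ has mass at most $1 - \kappa$, and if $\kappa > 1$ then $\mu$ has a bounded density.
\end{theorem}

For free convolution and $\lambda_v = 1$, the bound on atoms is attained when $\kappa < 1$ \cite{BV1998}. Two free symmetric Bernoulli variables have $\kappa = 1$ and an unbounded density. See \cite{Belinschi2014} for boundedness of the density in the free case.

\begin{corollary} \label{cor: groups}
Let $\Gamma$ be a finite graph.
\begin{enumerate}[(1)]
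\item Suppose $\Gamma$ has no central vertex. Let $W$ be a graph product of countable groups $W_v$ over $\Gamma$, and let $a_v \in \ell^1(W_v)$ be self-adjoint and not supported at the identity. Then convolution by $\sum_v a_v$ on $\ell^2(W)$ has finitely many eigenvalues and no singular continuous spectrum.
\item Suppose the right-angled Coxeter group $W$ of $\Gamma$ is infinite. Then its adjacency operator, with arbitrary nonzero real weights on the standard generators, has purely absolutely continuous spectrum.
\end{enumerate}
\end{corollary}

For the digraph convolutions $\boxplus_G$ of \cite{JOW2024}, directed cycles play the role of free pairs.

\begin{theorem} \label{thm: digraph}
Let $G$ be a finite digraph in which every vertex lies on a directed cycle, and let $(\mu_v)_{v \in V}$ be non-degenerate probability measures on $\R$. Then $\boxplus_G((\mu_v)_{v \in V})$ has no singular continuous part.
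\end{theorem}

The proof of Theorem \ref{thm: main} has three stages. First, a commutator estimate shows that almost every point $x$ of the singular part carries a generalized eigenvector on which each $X_v$ acts like an operator built from the neighbors of $v$. A priori, the state of this vector could be singular with respect to the trace, so that no dimension count is available. In the second stage, we use a walk in the complement of $\Gamma$ to show that the state has a nonzero normal part on the algebra of each proper subset of $V$. Finally, we compare the dimensions of the supports of these normal parts. Either $x$ is an eigenvalue for a smaller graph, shifted by an atom, or all our inequalities are equalities. The second case is rigid enough to analyze directly.

\subsection{Remarks and Questions}

Several ingredients have precedents. The use of a commutator with a bounded auxiliary operator to exclude singular spectrum goes back to Putnam and Kato. In free probability it was applied by Charlesworth and Shlyakhtenko \cite{CS2016} and by Mai, Speicher, and Yin \cite{MSY2018}, with commutators of finite rank. Ours have finite rank only relative to a subalgebra. Proposition \ref{prop: singular states} is an operator-valued relative of the Aronszajn--Donoghue theorem \cite{Donoghue1965}. For genuine eigenvectors, dimension formulas related to Proposition \ref{prop: dimension} appear in the work of Aomoto on trees \cite{Aomoto1991} and of Belinschi, Bercovici, and Liu on amalgamated free sums \cite{BBL2019}. The fact that the first letters of a word form a clique also underlies the norm estimates in \cite{OSTY2025}. The proof of Theorem \ref{thm: digraph} adapts the angular derivative argument of \cite{Belinschi2008}; compare \cite{KLW2013} for trees of finite cone type.

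Concerning Corollary \ref{cor: groups}, Bordenave, Letrouit, and Sabri \cite[\S 6.2]{BLS2026} treat a class of right-angled Coxeter groups, and they remark that few Cayley graphs are known to have absolutely continuous spectrum. See also \cite{Bordenave2026} for logarithmic regularity of spectral measures on groups, and \cite{BO2026} for the Anderson model on the hyperbolic square lattice.

Our results answer the question in \cite{CJ2025} only in part: we locate the atoms and bound their number and size, but we do not compute their masses. We also do not know whether, in the setting of Theorem \ref{thm: main}, the density is always locally bounded away from a finite set. A further question is whether Theorems \ref{thm: main} and \ref{thm: digraph} have a common extension to mixtures of all five independences. Our dimension count uses the trace, which is not available there.

\subsection{Organization}

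We recall graph products in \S \ref{sec: prelim}. The commutator estimate and Theorem \ref{thm: concentration} are proved in \S \ref{sec: flux}. We study normal parts in \S \ref{sec: normal}, and prove Theorem \ref{thm: main} in \S \ref{sec: main proof}. Theorem \ref{thm: digraph} is proved in \S \ref{sec: digraph}, which is independent of the other sections. Examples and the proof of Corollary \ref{cor: groups} are in \S \ref{sec: examples}.

\section{Preliminaries} \label{sec: prelim}

\subsection{Graph products}

We write $\lk(v) = \{w: w \sim v\}$, $\st(v) = \lk(v) \cup \{v\}$, and $V - v = V \setminus \{v\}$. The complement $\Gamma^c$ has an edge between $v$ and $w$ when $v \perp w$. We call $\Gamma$ \emph{irreducible} if $\Gamma^c$ is connected.

Each letter of a word has a \emph{type} in $V$. A word is \emph{reduced} if any two letters of the same type $v$ are separated by a letter of some type $u \perp v$. We identify reduced words that differ by swaps of consecutive letters with adjacent types. One letter \emph{precedes} another if it is to the left of it in every representative. A \emph{first letter} is one that is preceded by no other, and \emph{last letters} are defined symmetrically. The types of the first letters are distinct and form a clique.

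Let $A_v = L^\infty(\R,\mu_v)$, $H_v = L^2(\R,\mu_v)$, and $H_v^\circ = H_v \ominus \C 1$. We recall the graph product $(M,\tau)$ of the $A_v$ from \cite{Mlo2004,CF2017}. It is a von Neumann algebra with a faithful normal trace, and
\[
L^2(M) = \bigoplus_{v_1 \dots v_n \text{ reduced}} H_{v_1}^\circ \otimes \dots \otimes H_{v_n}^\circ,
\]
where the empty word contributes $\C 1$. Write $a^\circ = a - \tau(a)$. An element $a \in A_v$ acts on simple tensors by
\begin{equation} \label{eq: action}
a \zeta = \tau(a) \zeta + a^\circ \otimes \zeta, \qquad a(\zeta_1 \otimes \zeta) = \tau(a \zeta_1) \zeta + (a\zeta_1)^\circ \otimes \zeta,
\end{equation}
where $\zeta$ has no first letter of type $v$ and $\zeta_1 \in H_v^\circ$.

For $U \subseteq V$, let $M_U$ be generated by the $A_v$ with $v \in U$. It is the graph product over the induced subgraph. Let $E_U$ be the trace-preserving conditional expectation onto $M_U$, and let $e_U$ be the projection onto $L^2(M_U)$, which is spanned by the words with all types in $U$. Then
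\[
E_U E_{U'} = E_{U \cap U'}, \qquad M_U \cap M_{U'} = M_{U \cap U'}, \qquad M_{\st(v)} = A_v \bar{\otimes} M_{\lk(v)}.
\]

The operators affiliated with $M$ form a $*$-algebra that contains $L^1(M)$ and is a complete topological algebra for convergence in measure \cite{Nelson1974}. Let $X_v$ be the identity function on $(\R,\mu_v)$, regarded as an affiliated operator. Put $S_U = \sum_{v \in U} X_v$ and $S = S_V$.

\begin{definition}
The \emph{$\Gamma$-convolution} $\mu = \boxplus_\Gamma((\mu_v)_{v \in V})$ is the law of $S$ under $\tau$.
\end{definition}

If $V_1, \dots, V_k$ are the components of $\Gamma^c$, then $M$ is the tensor product of the $M_{V_i}$. Hence $\mu$ is the classical convolution of the laws of the $S_{V_i}$.

\subsection{Prefixes}

The \emph{$U$-prefix} of a reduced word consists of the letters $\ell$ such that $\ell$ and all letters preceding it have types in $U$. What remains is a word with no first letter of type in $U$. Let $K_U$ be the part of $L^2(M)$ spanned by words of the latter kind. Splitting off the prefix gives
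\[
L^2(M) = L^2(M_U) \otimes K_U,
\]
and by \eqref{eq: action} the algebra $M_U$ acts on the first factor. For $U' \subseteq U$, the $U'$-prefix of a word is the $U'$-prefix of its $U$-prefix, so these factorizations are compatible.

Let $Q_v$ be the projection onto the words that have a first letter of type $v$, and let $P_v$ be the projection onto those that have a last letter of type $v$. Let $\Omega$ denote the projection onto the empty word in any tensor factor. Then
\begin{align}
1 - Q_v &= \Omega \otimes 1 \otimes 1 && \text{on } H_v \otimes L^2(M_{\lk(v)}) \otimes K_{\st(v)}, \label{eq: Q star} \\
Q_v &= e_{\lk(v)} \otimes (1 - \Omega) && \text{on } L^2(M_{V-v}) \otimes K_{V-v}. \label{eq: Q complement}
\end{align}
For \eqref{eq: Q complement}, note that every nonempty word in $K_{V-v}$ begins with $v$.

\begin{lemma} \label{lem: Q}
Let $v \in V$.
\begin{enumerate}[(1)]
\item $Q_v$ commutes with $M_{\lk(v)}$, and $(1-Q_v) a (1-Q_v) = \tau(a)(1 - Q_v)$ for $a \in A_v$.
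\item $Q_v y Q_v = E_{\lk(v)}(y) Q_v$ for $y \in M_{V-v}$.
\item $Q_u Q_v = 0$ if $u \perp v$, and $\sum_u \lambda_u Q_u \leq 1 - e_\varnothing$ for admissible weights.
\item $P_v$ commutes with $M_{V-v}$, and $[P_v,a] = [a,e_{\lk(v)}]$ for $a \in A_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (1) and (2) follow from \eqref{eq: Q star} and \eqref{eq: Q complement}. Claim (3) holds because the types of the first letters form a clique. In the factorization \eqref{eq: Q complement}, $P_v$ acts only on the second factor, so it commutes with $M_{V-v}$. In the factorization \eqref{eq: Q star}, a nonempty word in $K_{\st(v)}$ begins with some $u \perp v$, so a letter of type $v$ in front of it cannot be last. Hence $P_v = e_{\st(v)} - e_{\lk(v)} + 1 \otimes 1 \otimes P'$ for some $P'$. The first and third terms commute with $A_v$.
\end{proof}

\subsection{Unbounded summands}

The next lemma is needed only for measures with unbounded support. For $R > 0$, put
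\[
X_v^R = X_v \one_{\{|X_v| \leq R\}}, \qquad k_v = \one_{\{|X_v| > R\}}, \qquad f_U^R = \bigwedge_{v \in U} (1 - k_v).
\]
Then $f_U^R S_U$ is bounded, and $\tau(f_U^R) \geq 1 - \sum_v \tau(k_v) \to 1$ as $R \to \infty$.

\begin{lemma} \label{lem: domain}
Suppose that $\sum_v \tau(k_v) < 1/4$. Then $f_{\lk(u)}^R X_u p$ is bounded for every $u \in V$ and every spectral projection $p = \one_{[-L,L]}(S)$.
\end{lemma}

\begin{proof}
Write $f = f_{V-u}^R$, $f' = f_{\lk(u)}^R$, and $k = k_u$. Note that $f \leq f'$ and that $f'$ commutes with $A_u$. Let $D_U$ be the von Neumann algebra generated by $(k_v)_{v \in U}$. It is spanned by reduced products of the $k_v^\circ$, so $E_{\lk(u)}(f) \in D_{\lk(u)}$. Also $E_{\lk(u)}(f) = E_{\lk(u)}(f) f'$ and $D_{\lk(u)} f' = \C f'$. Hence $E_{\lk(u)}(f) = c f'$ with $c \geq \tau(f) > 3/4$. For the projection $g = f' - f$, Lemma \ref{lem: Q} gives
\[
\norm{gk} \leq \norm{g Q_u} + \norm{(1 - Q_u)k} \leq (1-c)^{1/2} + \tau(k)^{1/2} < 1.
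\]
Let $\zeta = k f' X_u p$. The operator $f\zeta = fSp - fS_{V-u}p - fX_u^R p$ is bounded. Since $\zeta = k\zeta = f'\zeta$, we have $(1 - kgk)\zeta = kf\zeta$. Therefore $\zeta$ is bounded, and so is $f'X_u p = \zeta + f'X_u^R p$.
\end{proof}

\section{A flux inequality} \label{sec: flux}

\subsection{The commutator estimate}

For $y \in M$ and a fixed vertex $v$, we regard $E_{\st(v)}(y) \in A_v \bar{\otimes} M_{\lk(v)}$ as a function $s \mapsto y_s \in M_{\lk(v)}$ on $(\R,\mu_v)$.

\begin{proposition} \label{prop: flux}
Let $I$ be a bounded interval and $p = \one_I(S)$. For every $v \in V$,
\[
\iint (s-t)^2 \, \tau(p_s p_t) \,d\mu_v(s)\,d\mu_v(t) \leq \frac{|I|^2}{2}.
\]
\end{proposition}

\begin{proof}
First suppose that all the $X_w$ are bounded. Write $X = X_v$, $e = e_{\lk(v)}$, and $E = E_{\lk(v)}$, and let $x_0$ be the midpoint of $I$. By Lemma \ref{lem: Q}(4),
\[
T := p[X,e]p = p[P_v,S]p = \bigl[\, p(P_v - \tfrac12)p, \ (S - x_0)p \,\bigr],
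\]
so $\norm{T} \leq |I|/2$. The operator $T$ belongs to the basic construction $\ip{M,e}$, which has a trace with $\Tr(aeb) = \tau(ab)$. The left support of $T$ is dominated by the join of the left supports of $pXe$ and $pe$, so it has trace at most $2$. Thus $\Tr(T^*T) \leq |I|^2/2$. On the other hand, $eae = E(a)e$ and $X$ commutes with $M_{\lk(v)}$, so
\[
\Tr(T^*T) = 2\tau\bigl(E(p)E(X^2p)\bigr) - 2\tau\bigl(E(Xp)^2\bigr) = \iint (X(s) - X(t))^2 \tau(p_sp_t)\,d\mu_v(s)\,d\mu_v(t).
\]
This argument applies to any bounded self-adjoint elements of the algebras $A_w$.

In general, apply it to $S^R = \sum_w X_w^R$. Fix $R_0$. For $y \geq 0$ in $M$, let $\Phi(y)$ be the integral of $(s-t)^2\tau(y_sy_t)$ over $[-R_0,R_0]^2$. This is increasing in $y$ and continuous in $\norm{\cdot}_2$. Choose a slightly larger interval $I'$ and a continuous function $g$ with $\one_I \leq g \leq \one_{I'}$. The trace of the support of $S - S^R$ tends to zero, so $g(S^R) \to g(S)$ in $L^2$. Therefore $\Phi(p) \leq \lim_R \Phi(g(S^R)) \leq |I'|^2/2$. Now shrink $I'$ to $I$ and let $R_0 \to \infty$.
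\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem \ref{thm: concentration}]
Let $p = \one_I(S)$ and fix $v$. In the factorization \eqref{eq: Q star}, the vector $p \in L^2(M)$ is a function $s \mapsto \xi_s \in L^2(M_{\lk(v)}) \otimes K_{\st(v)}$. For almost every $s$, we have $\ip{\xi_s, y\xi_s} = \tau(p_s y)$ for $y \in M_{\lk(v)}$. Regard $\xi_s$ as a row with entries in $L^2(M_{\lk(v)})$. Its polar decomposition is $\xi_s = p_s^{1/2} W_s$ for a row contraction $W_s$, so
\[
|\ip{\xi_s,\xi_t}| = |\tau(p_s^{1/2}p_t^{1/2}W_tW_s^*)| \leq \tau(p_sp_t)^{1/2}.
\]
Now $\norm{(1-Q_v)p}^2 = \iint \ip{\xi_s,\xi_t}\,d\mu_v(s)\,d\mu_v(t)$. On the region $|s-t| \leq \delta$, use $|\ip{\xi_s,\xi_t}| \leq (\norm{\xi_s}^2 + \norm{\xi_t}^2)/2$. On its complement, use the Cauchy--Schwarz inequality and Proposition \ref{prop: flux}. This gives
\[
\norm{(1-Q_v)p}^2 \leq m_v(\delta)\mu(I) + \frac{|I|}{\sqrt{2}\,\delta}.
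\]
By Lemma \ref{lem: Q}(3), $\sum_v \lambda_v \norm{Q_vp}^2 \leq \mu(I) - \mu(I)^2$, and the stated inequality follows. For the last two claims, take $I = \{x\}$ and let $\delta \to 0$, or fix a sufficiently small $\delta$, respectively.
\end{proof}

\subsection{States at singular points}

Let $\cJ$ be the countable Boolean algebra of subsets of $\R$ generated by the intervals with rational endpoints and by the sets $\{s\}$ with $s \in \bigcup_v \At(\mu_v)$. Let $\cA_U$ be the unital $*$-algebra generated by $\one_J(X_v)$ for $v \in U$ and $J \in \cJ$. It is norm separable and weakly dense in $M_U$.

We will use unital $*$-representations of the whole algebra $B(L^2(M))$, which need not be normal. We omit the representation from the notation.

\begin{definition}
A vector $\psi$ in a representation of $B(L^2(M))$ is \emph{link-determined} if for every $v \in V$ and $J \in \cJ$ there are $y_n \in \cA_{\lk(v)}$ with $0 \leq y_n \leq 1$ and $y_n\psi \to \one_J(X_v)\psi$.
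\end{definition}

Fix a free ultrafilter $\mathcal{U}$ on $\N$. For $x \in \R$, let $p_{n,x}$ be the spectral projection of $S$ for the half-open dyadic interval of length $2^{-n}$ that contains $x$. For $\mu$-almost every $x$, all these projections are nonzero, and we define a state on $B(L^2(M))$ by
\[
\omega_x(T) = \lim_{n \to \mathcal{U}} \frac{\ip{p_{n,x}, Tp_{n,x}}}{\tau(p_{n,x})}.
\]
Let $\psi_x$ be the cyclic vector of its GNS representation. By the martingale convergence theorem, for each $a \in M$ the function $x \mapsto \omega_x(a)$ is $\mu$-measurable and
\begin{equation} \label{eq: disintegration}
\int_I \omega_x(a)\,d\mu(x) = \tau(\one_I(S)a) \quad \text{for Borel sets } I.
\end{equation}
If $x$ is an atom of $\mu$, then $\omega_x$ is the vector state of the normalized eigenprojection $\one_{\{x\}}(S)$. Let $\mu_{\mathrm{sing}}$ be the singular part of $\mu$, including the atoms.

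\begin{proposition} \label{prop: singular states}
For $\mu_{\mathrm{sing}}$-almost every $x$, the vector $\psi_x$ is link-determined.
\end{proposition}

\begin{proof}
Fix $v$ and $J$, and define
\[
\Delta(x) = \inf \bigl\{ \omega_x\bigl((\one_J(X_v) - y)^2\bigr) : y \in \cA_{\lk(v)},\ 0 \leq y \leq 1 \bigr\}.
\]
This is measurable, since a countable set of $y$ suffices. Choose compact sets $C \subseteq J$ and $C' \subseteq \R \setminus J$, at distance at least $\delta > 0$, and let $N = 1 - \one_{C \cup C'}(X_v)$. Since $y$ commutes with $X_v$,
\[
(\one_J(X_v) - y)^2 \leq \one_C(X_v)(1-y) + \one_{C'}(X_v)y + N.
\]
Let $I$ be a bounded interval of positive length, let $p = \one_I(S)$, and put $h = \int_C p_s\,d\mu_v(s)$ and $h' = \int_{C'} p_s\,d\mu_v(s)$. By \eqref{eq: disintegration},
\[
\int_I (\Delta(x) - \omega_x(N))\,d\mu(x) \leq \tau(h(1-y)) + \tau(h'y).
\]
By Kaplansky's density theorem, this holds for every positive contraction $y \in M_{\lk(v)}$. Proposition \ref{prop: flux} gives $\tau(hh') \leq \beta^2$, where $\beta = |I|/2\delta$. Take $y = \one_{(\beta,\infty)}(h)$. The right-hand side is then at most $\beta + \tau(hh')/\beta \leq |I|/\delta$.

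Thus the signed measure $(\Delta(x) - \omega_x(N))\,d\mu(x)$ is bounded above by a multiple of Lebesgue measure. Integrating over a Lebesgue null set that carries $\mu_{\mathrm{sing}}$, we get $\int \Delta\,d\mu_{\mathrm{sing}} \leq \tau(N)$. By inner regularity of $\mu_v$, we can make $\tau(N)$ arbitrarily small. So $\Delta = 0$ almost everywhere for $\mu_{\mathrm{sing}}$, and there are only countably many pairs $(v,J)$.
\end{proof}

\section{Normal parts of link-determined vectors} \label{sec: normal}

In this section $\psi$ is a nonzero link-determined vector in a representation $\cH$ of $B(L^2(M))$.

\subsection{Normal parts}

For $U \subseteq V$, consider the operators $k \otimes 1$ on $L^2(M_U) \otimes K_U$ with $k$ compact. Let $Z_U$ be the projection in $\cH$ onto the closed span of their ranges. It commutes with every operator of the form $T \otimes T'$. Every nondegenerate representation of the compact operators is a multiple of the identity representation. Hence $Z_U\cH$ is a multiple of $L^2(M_U)$ as a module over $M_U$, and in particular $M_U$ acts normally on it.

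Each $\xi \in Z_U\cH$ therefore has a \emph{density} $\rho \in L^1(M_U)$, defined by $\tau(\rho y) = \ip{\xi,y\xi}$. The \emph{support} of $\xi$ is the support of $\rho$. It is the smallest projection in $M_U$ that fixes $\xi$.

\begin{notation}
We write $q_U \in M_U$ for the support of $Z_U\psi$.
\end{notation}

\begin{lemma} \label{lem: Z}
\begin{enumerate}[(1)]
\item If $U' \subseteq U$, then $Z_U \leq Z_{U'}$ and $q_U \leq q_{U'}$.
\item $Z_{\lk(v)}$ commutes with $A_v$ and $Q_v$, and $Z_{V-v}$ commutes with $Q_v$.
\item $Q_vZ_{\lk(v)} = Q_vZ_{V-v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $L^2(M_U) = L^2(M_{U'}) \otimes K'$, and let $k_n$ be finite-rank projections that increase to the identity of $L^2(M_{U'})$. If $k$ is compact on $L^2(M_U)$, then $(k_n \otimes 1)k \to k$ in norm. So $Z_U \leq Z_{U'}$. Applying $Z_U$ to the identity $q_{U'}Z_{U'}\psi = Z_{U'}\psi$ gives $q_U \leq q_{U'}$.

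(2) This follows from \eqref{eq: Q star} and \eqref{eq: Q complement}.

(3) Let $k$ be compact on $L^2(M_{\lk(v)})$. In the factorization \eqref{eq: Q complement}, the operator $Q_v(k \otimes 1)$ equals $ke_{\lk(v)} \otimes (1 - \Omega)$, and its first factor is compact. So $Q_vZ_{\lk(v)} \leq Z_{V-v}$. Together with (1), this proves the claim.
\end{proof}

\subsection{The normal parts are nonzero}

\begin{proposition} \label{prop: nonvanishing}
Suppose that $\Gamma$ is irreducible, $|V| \geq 2$, and every $\mu_v$ is non-degenerate. Then $q_U \neq 0$ for every proper subset $U$ of $V$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $\Pi$ be a projection on $\cH$ that commutes with $\cA_{\st(u)}$. Then
\begin{equation} \label{eq: crossing}
\Pi\psi \neq 0 \implies Q_u\Pi\psi \neq 0.
\end{equation}
Indeed, suppose that $\xi = \Pi\psi$ lies in the kernel of $Q_u$. Choose $J \in \cJ$ with $0 < \mu_u(J) < 1$. The vector $\one_J(X_u)\xi$ is a limit of vectors in $\cA_{\lk(u)}\xi$, so it also lies in the kernel of $Q_u$. By Lemma \ref{lem: Q}(1), $\one_J(X_u)\xi = \mu_u(J)\xi$. Since $\one_J(X_u)$ is a projection, $\xi = 0$.

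Choose a walk $u_1, \dots, u_k$ in $\Gamma^c$ such that $u_2, \dots, u_k$ visits every vertex and $u_k \notin U$. Let $\cL_j$ be the closed span in $\cH$ of the ranges of the operators
\begin{equation} \label{eq: W}
a_jy_j \cdots a_2y_2Q_{u_1}, \qquad a_i \in \cA_{\{u_i\}}, \quad \tau(a_i) = 0, \quad y_i \in \cA_{\lk(u_i)}.
\end{equation}
We will show that $\psi$ is not orthogonal to $\cL_k$ and that $\cL_k \subseteq Z_U\cH$.

We prove by induction that $\cL_j \subseteq Q_{u_j}\cH$ and that $\psi$ is not orthogonal to $\cL_j$. For $j = 1$, use \eqref{eq: crossing} with $\Pi = 1$. For $j \geq 2$, put $u = u_j$. Since $u \perp u_{j-1}$, the set $\cA_{\lk(u)}\cL_{j-1}$ lies in the kernel of $Q_u$. On this kernel, $Q_ua = a^\circ$ for $a \in A_u$. Hence the closed span $\mathcal{M}$ of $\cA_{\st(u)}\cL_{j-1}$ is invariant under $Q_u$, and $Q_u\mathcal{M} = \cL_j$. Let $\Pi$ be the projection onto $\mathcal{M}$. By the induction hypothesis $\Pi\psi \neq 0$. So $Q_u\Pi\psi$, which is the projection of $\psi$ onto $\cL_j$, is nonzero by \eqref{eq: crossing}.

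Next let $W$ be an operator \eqref{eq: W} with $j = k$, acting on $L^2(M)$. By linearity, we may assume that each $y_i$ is a product of elements of the algebras $\cA_{\{v\}}$ with $v \in \lk(u_i)$. Let $n$ be the total number of factors in $W$. The factors of type $v$ lie in a finite-dimensional unital subalgebra $D_v \subseteq A_v$.

Apply $W$ to a simple tensor with a first letter of type $u_1$, expand using \eqref{eq: action}, and follow one term of the expansion. Each factor multiplies the tensor by a scalar, inserts a new first letter, modifies a first letter, or deletes a first letter. Call the letters of the initial tensor \emph{old}, even after modification. There are at most $n$ other letters, and their tensorands lie in the spaces $D_v \cap H_v^\circ$.

Just before $y_i$ acts, there is a first letter of type $u_{i-1}$, and hence none of type $u_i$. The factors of $y_i$ cannot create a first letter of type $u_i$, so $a_i$ inserts a new letter $\ell_i$. For $i \geq 3$, the factors of $y_i$ cannot touch $\ell_{i-1}$, because $u_{i-1} \notin \lk(u_i)$. From then on $\ell_i$ precedes $\ell_{i-1}$. It follows that none of $\ell_2, \dots, \ell_k$ is ever deleted, and that $\ell_k$ precedes the others.

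Now consider an old letter that survives to the end, and choose $i \geq 2$ such that its type is $u_i$. It is preceded by $\ell_i$, and therefore by $\ell_k$. Since $u_k \notin U$, it is not in the $U$-prefix. So the $U$-prefix of the final tensor has at most $n$ letters, all with tensorands in the spaces $D_v \cap H_v^\circ$. Such prefixes span a finite-dimensional subspace of $L^2(M_U)$. If $F$ is the projection onto this subspace, then $W = (F \otimes 1)W$. This operator identity also holds on $\cH$, and so $\cL_k \subseteq Z_U\cH$.
\end{proof}

\subsection{Dimension inequalities}

The results of this subsection hold for every graph. For $v \in V$, put $\phi_v = Z_{\lk(v)}\psi$. For $J \in \cJ$, let $r_v(J) \in M_{\lk(v)}$ be the support of $\one_J(X_v)\phi_v$.

\begin{lemma} \label{lem: r}
The map $r_v$ is a finitely additive projection-valued measure on $\cJ$ with $r_v(\R) = q_{\lk(v)}$. Moreover,
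\begin{equation} \label{eq: r}
r_v(J)\phi_v = \one_J(X_v)\phi_v,
\end{equation}
and $r_v(J)$ commutes with the density of $\phi_v$.
\end{lemma}

\begin{proof}
Put $e = \one_J(X_v)$, which commutes with $M_{\lk(v)}$. Take positive contractions $y_n \in \cA_{\lk(v)}$ with $y_n\psi \to e\psi$. Then $y_ne\phi_v \to e\phi_v$ and $y_n(1-e)\phi_v \to 0$. Let $y \in M_{\lk(v)}$ be a weak cluster point of $(y_n)$. By normality, $y$ fixes $e\phi_v$ and annihilates $(1-e)\phi_v$. Hence these two vectors have orthogonal supports, which gives \eqref{eq: r}.

We have $r_v(J) \leq q_{\lk(v)}$, and an element of $q_{\lk(v)}M_{\lk(v)}q_{\lk(v)}$ is determined by its value at $\phi_v$. So \eqref{eq: r} shows that $r_v$ is additive and multiplicative. Finally, for $y \in M_{\lk(v)}$,
\[
\ip{\phi_v, r_v(J)y\phi_v} = \ip{\phi_v, ey\phi_v} = \ip{\phi_v, yr_v(J)\phi_v},
\]
which proves the last claim.
\end{proof}

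\begin{notation}
For $s \in \At(\mu_v)$, write $r_{v,s} = r_v(\{s\})$. Define
\[
d_v = \tau(q_{\lk(v)}), \qquad t_v = \sum_{s \in \At(\mu_v)} \mu_v(\{s\})\,\tau(r_{v,s}) \leq m_vd_v.
\]
\end{notation}

For every $\epsilon > 0$, there is a finite partition $(J_i)$ of $\R$ into sets from $\cJ$, each of which is either a single atom of $\mu_v$ or has $\mu_v$-measure at most $\epsilon$. Hence
\begin{equation} \label{eq: partitions}
\inf_{(J_i)} \sum_i \mu_v(J_i)\,\tau(r_v(J_i)) \leq t_v,
\end{equation}
where the infimum is over all finite partitions into sets from $\cJ$.

\begin{proposition} \label{prop: dimension}
\begin{enumerate}[(1)]
\item For every $u \in V$, we have $\tau(q_{V-u}) \geq d_u - t_u$.
\item If $u \perp v$, then $q_{V-u} \leq \sum_i \one_{J_i}(X_v)r_v(J_i)$ for every finite partition $(J_i)$ into sets from $\cJ$. In particular, $\tau(q_{V-u}) \leq t_v$.
\end{enumerate}
\end{proposition}

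\begin{proof}
(1) Write $Q = Q_u$ and $E = E_{\lk(u)}$. Let $\rho$ be the density of $\phi_u$, and put $c = (\rho + \epsilon)^{-1/2}$ and $\eta = c\phi_u$. The density of $\eta$ is $\rho(\rho+\epsilon)^{-1} \leq 1$, and $\norm{\eta}^2 \to d_u$ as $\epsilon \to 0$. It suffices to prove
\[
\norm{(1-Q)\eta}^2 \leq t_u \qquad \text{and} \qquad \norm{Q\eta}^2 \leq \tau(q_{V-u}).
\]

Fix a partition $(J_i)$ and put $r_i = r_u(J_i)$. By Lemma \ref{lem: r}, $r_i\eta = \one_{J_i}(X_u)r_i\eta$ and $\sum_i r_i\eta = \eta$. The $r_i$ are orthogonal and commute with $Q$. So Lemma \ref{lem: Q}(1) gives
\[
\norm{(1-Q)\eta}^2 = \sum_i \norm{(1-Q)\one_{J_i}(X_u)r_i\eta}^2 \leq \sum_i \mu_u(J_i)\norm{r_i\eta}^2 \leq \sum_i \mu_u(J_i)\tau(r_i).
\]
The first inequality now follows from \eqref{eq: partitions}.

For the second, let $\xi = Z_{V-u}\eta = cZ_{V-u}\psi$, and let $h \in L^1(M_{V-u})$ be its density. Since $c$ is invertible, the support of $h$ has trace $\tau(q_{V-u})$. Since $Z_{V-u}$ commutes with $M_{\lk(u)}$, the operator $E(h)$ is at most the density of $\eta$, so $E(h) \leq 1$. By Lemma \ref{lem: Z}, $Q\eta = Q\xi \in Z_{V-u}\cH$. Applying Lemma \ref{lem: Q}(2) to bounded truncations of $h$, we see that $\norm{h^{1/2}Q\xi} \leq \norm{Q\xi}$. Thus, for $\delta > 0$,
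\[
\norm{Q\xi}^2 = \ip{(h+\delta)^{-1/2}\xi, (h+\delta)^{1/2}Q\xi} \leq \tau(q_{V-u})^{1/2}(1+\delta)^{1/2}\norm{Q\xi}.
\]
Let $\delta \to 0$ to conclude.

(2) The projection $g = \sum_i \one_{J_i}(X_v)r_v(J_i)$ fixes $\phi_v$ by \eqref{eq: r}. Since $\st(v) \subseteq V - u$, it commutes with $Z_{V-u}$, and so it fixes $Z_{V-u}\phi_v = Z_{V-u}\psi$. Hence $q_{V-u} \leq g$. Finally, $\tau(g) = \sum_i \mu_v(J_i)\tau(r_v(J_i))$, and we apply \eqref{eq: partitions}.
\end{proof}

Combining the two parts, we obtain
\begin{equation} \label{eq: chain}
(1 - m_u)d_u \leq d_u - t_u \leq \tau(q_{V-u}) \leq t_v \leq d_v \qquad \text{whenever } u \perp v.
\end{equation}

\section{The Lebesgue decomposition} \label{sec: main proof}

\subsection{The eigenvalue equation}

Call $x \in \R$ \emph{typical} if $\psi_x$ is defined and link-determined, and the following limits hold as $T \to \infty$ through the integers:
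\begin{equation} \label{eq: typical}
\one_{\{|X_u| > T\}}\psi_x \to 0, \qquad \bigl(\one_{\{|X_u| > T\}} f_{\lk(u)}^R X_u \one_{[-L,L]}(S)\bigr)\psi_x \to 0.
\end{equation}
Here $u$ is any vertex, $L \in \N$, and $R \in \N$ is large enough for Lemma \ref{lem: domain} to apply, so that the operator in parentheses is in $M$. The squared norms of the vectors in \eqref{eq: typical} decrease with $T$, and their $\mu$-integrals tend to zero by \eqref{eq: disintegration}. Together with Proposition \ref{prop: singular states}, this shows that $\mu_{\mathrm{sing}}$-almost every point is typical. In particular, every atom of $\mu$ is typical. For a typical $x$, we use the notation of \S \ref{sec: normal} with $\psi = \psi_x$.

\begin{lemma} \label{lem: equation}
Let $x$ be typical and $u \in V$. There is a self-adjoint operator $b_u$ affiliated with $M_{\lk(u)}$ such that $b_ur_{u,s} = sr_{u,s}$ for all $s \in \At(\mu_u)$, and
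\begin{equation} \label{eq: eigenvalue}
(S_{V-u} + b_u - x)\,q_{V-u} = 0.
\end{equation}
Consequently, for every $s \in \At(\mu_u)$, the projection $q_{V-u} \wedge r_{u,s}$ satisfies
\begin{equation} \label{eq: smaller graph}
q_{V-u} \wedge r_{u,s} \leq \one_{\{x-s\}}(S_{V-u}), \qquad \tau(q_{V-u} \wedge r_{u,s}) \geq \tau(r_{u,s}) - t_u.
\end{equation}
\end{lemma}

\begin{proof}
For $T \in \N$, define $b^T = \int_{[-T,T]} s\,dr_u(s)$ as a norm limit of Riemann sums. Then $b^T\phi_u = X_u^T\phi_u$, and $b^Tr_{u,s} = sr_{u,s}$ for $|s| \leq T$. The decreasing projections $r_u(\R \setminus [-T,T])$ lie under the support of $\phi_u$, and they tend to zero on $\phi_u$ by \eqref{eq: r} and \eqref{eq: typical}. Hence they decrease to $0$, and $b^T$ converges in measure to a self-adjoint operator $b_u$.

Fix an integer $L > |x|$ and let $p = \one_{[-L,L]}(S)$. From the definition of $\omega_x$, we have $p\psi = \psi$ and $((S-x)p)\psi = 0$. For large $R \in \N$, put $f = f_{V-u}^R$. The following is an identity between bounded operators:
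\[
f\bigl((S-x)p\bigr) = \bigl(f(S_{V-u} - x)\bigr)p + f\bigl(f_{\lk(u)}^RX_up\bigr).
\]
Apply it to $\psi$ and use \eqref{eq: typical} to get
\[
\bigl(f(S_{V-u} - x)\bigr)\psi + \lim_{T \to \infty} fX_u^T\psi = 0.
\]
Let $\xi = Z_{V-u}\psi$. By Lemma \ref{lem: Z}, $Z_{V-u}X_u^T\psi = Z_{V-u}X_u^T\phi_u = b^T\xi$. Hence $(f(S_{V-u} - x))\xi + \lim_T fb^T\xi = 0$.

Write $\xi$ as a family of vectors $\xi_j \in L^2(M_{V-u})$. Convergence in $L^2$ implies convergence in measure, so $f(S_{V-u} + b_u - x)\xi_j = 0$ as affiliated operators. Letting $R \to \infty$ removes $f$. The join of the left supports of the $\xi_j$ is $q_{V-u}$, so \eqref{eq: eigenvalue} follows.

The first part of \eqref{eq: smaller graph} is immediate from \eqref{eq: eigenvalue}. Both $q_{V-u}$ and $r_{u,s}$ lie under $q_{\lk(u)}$, so their meet has trace at least $\tau(q_{V-u}) + \tau(r_{u,s}) - d_u$. Now apply Proposition \ref{prop: dimension}(1).
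\end{proof}

\subsection{The singular part is atomic}

\begin{proposition} \label{prop: dichotomy}
Suppose that $\Gamma$ is irreducible, $|V| \geq 2$, and every $\mu_v$ is non-degenerate. Let $x$ be typical. Then either $x \in \Sigma$, or there are $u \in V$ and $s \in \At(\mu_u)$ such that $x - s$ is an eigenvalue of $S_{V-u}$.
\end{proposition}

\begin{proof}
Assume that the second alternative fails. By \eqref{eq: smaller graph}, $\tau(r_{u,s}) \leq t_u$ for all $u$ and all $s \in \At(\mu_u)$. Recall that $t_u$ is the sum of the numbers $\tau(r_{u,s})$ with weights $\mu_u(\{s\})$. So if $t_u > 0$, then $\mu_u$ is purely atomic and $\tau(r_{u,s}) = t_u$ for every atom $s$. There are at least two atoms, and the projections $r_{u,s}$ are orthogonal and lie under $q_{\lk(u)}$. Moreover, $d_u > 0$ by Proposition \ref{prop: nonvanishing}. In all cases, therefore, $t_u \leq d_u/2$, and equality forces $\mu_u$ to be supported on two points.

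If $u \perp v$, then \eqref{eq: chain} gives
\[
d_u/2 \leq d_u - t_u \leq \tau(q_{V-u}) \leq t_v \leq d_v/2.
\]
By symmetry, equality holds throughout. So every $\mu_v$ is supported on two points, and $q_{\lk(v)}$ is the sum of the two projections $r_{v,s}$. Put
\[
g_v = \sum_{s \in \At(\mu_v)} \one_{\{s\}}(X_v)\,r_{v,s} \in M_{\st(v)}.
\]
Then $\tau(g_v) = t_v$, and Proposition \ref{prop: dimension}(2) shows that
\begin{equation} \label{eq: equality case}
q_{V-u} = g_v \qquad \text{whenever } u \perp v.
\end{equation}

In particular, $g_v \leq q_{\lk(u)}$ for $u \perp v$. Since $q_{\lk(u)} \in M_{V-v}$, applying $E_{V-v}$ gives $\sum_s \mu_v(\{s\})r_{v,s} \leq q_{\lk(u)}$. Taking supports, we get $q_{\lk(v)} \leq q_{\lk(u)}$. As $\Gamma^c$ is connected, all the $q_{\lk(v)}$ are equal. Their common value is a nonzero projection in $\bigcap_v M_{\lk(v)} = \C$, so it is $1$. Hence $\tau(g_v) = 1/2$.

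By \eqref{eq: equality case}, $g_v = g_{v'}$ whenever $v$ and $v'$ are joined by a walk of even length in $\Gamma^c$. If $\Gamma^c$ were not bipartite, then all the $g_v$ would be equal. They would then lie in $\bigcap_v M_{\st(v)} = \C$, which is impossible. So $\Gamma^c$ is bipartite, and its two classes $V_1$ and $V_2$ are cliques of $\Gamma$. Let $g^{(i)}$ be the common value of $g_v$ for $v \in V_i$. Every vertex has a $\Gamma^c$-neighbor in the opposite class, so $\bigcap_{v \in V_i} \st(v) = V_i$. Thus $g^{(i)}$ belongs to the finite-dimensional abelian algebra $M_{V_i}$.

Fix $u \in V_2$. We have $\mu_u(\{s\})r_{u,s} = E_{\lk(u)}(\one_{\{s\}}(X_u)g^{(2)}) \in M_{V_2}$. So $b_u = \sum_s sr_{u,s}$ lies in $M_{V_2}$ and has spectrum in $\At(\mu_u)$. It follows that $y = S_{V_2 \setminus \{u\}} + b_u$ has spectrum in $\sum_{v \in V_2} \At(\mu_v)$. By \eqref{eq: eigenvalue} and \eqref{eq: equality case}, $(S_{V_1} + y - x)g^{(1)} = 0$. Choose a minimal projection $e \leq g^{(1)}$ of $M_{V_1}$. Then $S_{V_1}e = ce$ for some $c \in \sum_{v \in V_1} \At(\mu_v)$, and $(y + c - x)e = 0$. So $x - c$ is in the spectrum of $y$, and $x \in \Sigma$.
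\end{proof}

\begin{corollary} \label{cor: atomic}
For every finite graph and all probability measures $\mu_v$, we have $\At(\mu) \subseteq \Sigma$. Under the hypotheses of Proposition \ref{prop: dichotomy}, $\mu$ has no singular continuous part.
\end{corollary}

\begin{proof}
We prove the first claim by induction on $|V|$. The case $|V| = 1$ is trivial. If some $\mu_v$ is a point mass, then deleting $v$ only translates $\mu$. If $\Gamma$ is reducible, then $\mu$ is a classical convolution of convolutions over smaller graphs, and its atoms are sums of their atoms. In the remaining case, Proposition \ref{prop: dichotomy} and the induction hypothesis show that every typical point lies in $\Sigma$. This completes the induction. It also shows that $\mu_{\mathrm{sing}}$ is carried by the countable set $\Sigma$.
\end{proof}

\subsection{Finiteness of the set of atoms}

\begin{proposition} \label{prop: finite}
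Under the hypotheses of Proposition \ref{prop: dichotomy}, $\mu$ has finitely many atoms.
\end{proposition}

\begin{proof}
If every $\mu_v$ is supported on two points, then $\Sigma$ is finite. Otherwise, let $m_w'$ denote the mass of the second largest atom of $\mu_w$, or $0$ if there is none. Fix $v$ with $m_v + m_v' < 1$, and fix $u \perp v$. Put $\epsilon = (1 - m_v - m_v')/5$. For $w \in \{u,v\}$, fix a largest atom $s_w$ of $\mu_w$, if $\mu_w$ has atoms. Below, $C$ denotes constants that depend only on $\Gamma$ and the measures.

Let $x$ be an atom of $\mu$. We will find $w \in \{u,v\}$ such that the law of $S_{V-w}$ has an atom of mass at least $1/C$ at $x - s_w$. This leaves only finitely many possibilities for $x$.

\emph{Step 1: An eigenprojection for a smaller graph.} For $w \in \{u,v\}$, put $\theta_w = t_w/d_w$ and $\alpha_w = \tau(r_{w,s_w})/d_w$, with $\alpha_w = 0$ if $\mu_w$ has no atoms. Then
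\[
\theta_w \leq m_w\alpha_w + m_w'(1 - \alpha_w).
\]
By \eqref{eq: chain} and its symmetric version, $(1-\theta_u)(1-\theta_v) \leq \theta_u\theta_v$, that is, $\theta_u + \theta_v \geq 1$. If both $\alpha_u$ and $\alpha_v$ were at most $1/2 + \epsilon$, we would have
\[
\theta_u + \theta_v \leq \frac{m_u + m_u'}{2} + \frac{m_v + m_v'}{2} + 2\epsilon \leq 1 - \frac{\epsilon}{2}.
\]
So $\alpha_w > 1/2 + \epsilon$ for some $w \in \{u,v\}$. Since $m_w' \leq 1 - m_w$, we get $\alpha_w - \theta_w \geq (1 - m_w)(2\alpha_w - 1) \geq 2\epsilon(1 - m_w)$. Put $V' = V - w$ and $p = q_{V'} \wedge r_{w,s_w}$. By \eqref{eq: smaller graph},
\[
p \leq \one_{\{x - s_w\}}(S_{V'}), \qquad d_w \leq C\tau(p).
\]

\emph{Step 2: The supports of $p$ on links.} By Proposition \ref{prop: singular states} for the graph induced on $V'$, the eigenprojection $\one_{\{x-s_w\}}(S_{V'})$ is a link-determined vector in $L^2(M_{V'})$. Multiplying on the right by $p$, we see that $p$ is link-determined too. In this representation all the projections $Z_U$ are the identity. For $z \in V'$, let $d_z'$ be the trace of the support of $E_{\lk(z) \cap V'}(p)$. Then \eqref{eq: chain}, applied to the vector $p$, gives $d_z' \leq Cd_{z'}'$ whenever $z, z' \in V'$ and $z \perp z'$.

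If $z \perp w$, then $\lk(z) \subseteq V'$ and $p \leq q_{V'} \leq q_{\lk(z)}$. In this case $d_z' \leq d_z \leq Cd_w$, by \eqref{eq: chain} for the original vector. Since $\Gamma^c$ is connected, every $z \in V'$ is joined to such a vertex by a walk in $\Gamma^c$ that avoids $w$. Therefore
\[
d_z' \leq C\tau(p) \qquad \text{for all } z \in V'.
\]

\emph{Step 3: An entropy bound.} We use the standard proof of Han's inequality. For $U \subseteq V'$, let $\rho_U = E_U(p)/\tau(p)$ and $H(U) = \tau(\rho_U\log\rho_U)$. Then $H(\varnothing) = 0$ and $H(V') = -\log\tau(p)$. The support of $\rho_{V'-z}$ has trace at most $d_z'$, so $H(V'-z) \geq -\log d_z'$ by Jensen's inequality.

For $z \in U$, the difference $H(U) - H(U-z)$ is the relative entropy of $\rho_U$ with respect to $\rho_{U-z}$. These two densities are the images of $\rho_{V'}$ and $\rho_{V'-z}$ under $E_U$. Relative entropy does not increase under conditional expectations \cite{OP1993}, so
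\[
H(U) - H(U-z) \leq H(V') - H(V'-z) \leq \log\frac{d_z'}{\tau(p)} \leq \log C.
\]
Removing the vertices one at a time, we obtain $-\log\tau(p) \leq |V'|\log C$. This is the required lower bound on $\tau(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since there is no central vertex, each component $V_i$ of $\Gamma^c$ has at least two vertices. By Corollary \ref{cor: atomic} and Proposition \ref{prop: finite}, the law of each $S_{V_i}$ is an absolutely continuous measure plus finitely many atoms. This property is preserved by classical convolution. The atoms lie in $\Sigma$ by Corollary \ref{cor: atomic}.
\end{proof}

\section{Digraph convolutions} \label{sec: digraph}

For a probability measure $\nu$ and $z$ in the upper half-plane, write $G_\nu(z) = \int (z-t)^{-1}\,d\nu(t)$ and $K_\nu(z) = z - 1/G_\nu(z)$. By the Nevanlinna representation, there is a measure $\sigma_\nu$ with $\int (1+t^2)^{-1}\,d\sigma_\nu(t) < \infty$ such that
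\begin{equation} \label{eq: Nevanlinna}
-\im K_\nu(z) = \im z \int \frac{d\sigma_\nu(t)}{|z-t|^2}, \qquad K_\nu(z) - K_\nu(z') = -(z-z')\int \frac{d\sigma_\nu(t)}{(z-t)(z'-t)}.
\end{equation}
The measure $\sigma_\nu$ is nonzero exactly when $\nu$ is non-degenerate.

Let $(a_{vw})$ be the adjacency matrix of a digraph $G$. By \cite[Theorem 4.1]{DJW2021} and \cite[\S 4.2]{JOW2024}, there are unique probability measures $\nu_v$ satisfying the first system below, and $\mu = \boxplus_G((\mu_v)_{v \in V})$ is defined by the second equation:
\begin{equation} \label{eq: system}
K_{\nu_v}(z) = K_{\mu_v}\Bigl(z - \sum_{w \in V} a_{vw}K_{\nu_w}(z)\Bigr), \qquad K_\mu = \sum_{v \in V} K_{\nu_v}.
\end{equation}
Thus Theorem \ref{thm: digraph} is a special case of the next result.

\begin{proposition} \label{prop: weighted}
Let $(a_{vw})$ be a nonnegative matrix such that every index lies on a directed cycle of positive entries, where loops are allowed. Suppose that probability measures $\mu_v$, $\nu_v$, and $\mu$ satisfy \eqref{eq: system}, and that the $\mu_v$ are non-degenerate. Then $\mu$ has no singular continuous part.
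\end{proposition}

\begin{proof}
Write $K_v = K_{\nu_v}$, $\sigma_v = \sigma_{\mu_v}$, $y_v = -\im K_v > 0$, and
\[
\Theta_v(z) = z - \sum_w a_{vw}K_w(z), \qquad F(z) = z - \sum_v K_v(z) = 1/G_\mu(z).
\]

\emph{Boundary values.} The function $H_v = (1/K_v - 1/(F+K_v))^{-1}$ maps the upper half-plane into the lower one. Since $y_v + \im(F+K_v) = \im F$, a direct computation gives
\[
\frac{\im H_v}{\im G_\mu} = \frac{|F+K_v|^2y_v + |K_v|^2\im(F+K_v)}{\im F} \geq \min(|K_v|,|F+K_v|)^2.
\]
By the relative Fatou theorem \cite{Doob1959}, a ratio of two positive harmonic functions has a finite vertical limit almost everywhere with respect to the boundary measure of the denominator. Also $F(x+i\eta) \to 0$ as $\eta \downarrow 0$ for $\mu_{\mathrm{sing}}$-almost every $x$. So $\mu_{\mathrm{sing}}$ is carried by the set $Y$ of points $x$ at which $F(x+i\eta) \to 0$ and all the $K_v(x+i\eta)$ remain bounded. We will show that $Y$ is countable.

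Fix $x \in Y$ and evaluate all functions at $x+i\eta$. Since $\im F = \eta + \sum_v y_v$, each $y_v$ tends to zero. Put $\kappa_v = \int |\Theta_v - t|^{-2}\,d\sigma_v(t)$. These numbers are bounded away from zero, because $\Theta_v$ is bounded and $\sigma_v \neq 0$. By \eqref{eq: Nevanlinna},
\[
y_v \geq \kappa_v\sum_w a_{vw}y_w.
\]
So the matrix $(\kappa_va_{vw})$ has spectral radius at most $1$. Multiplying the inequalities around a cycle through $v$ shows that $\kappa_v$ is also bounded above.

Pass to a sequence $\eta \to 0$ along which $K_v \to k_v \in \R$ and $\Theta_v \to \vartheta_v \in \R$ for all $v$. The functions $(\Theta_v - t)^{-1}$ are bounded in $L^2(\sigma_v)$. Hence $\sigma_v(\{\vartheta_v\}) = 0$, and they converge weakly to the nonzero function $g_v(t) = (\vartheta_v - t)^{-1}$. By lower semicontinuity of the norm, the matrix $(a_{vw}\norm{g_w}^2)$ has spectral radius at most $1$.

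\emph{Comparison of two points.} Suppose that $Y$ is uncountable. The spaces $L^2(\sigma_v)$ are separable, so there are $x > x'$ in $Y$ such that $c_v := \ip{g_v,g_v'} > 0$ for all $v$. Here primes denote the objects attached to $x'$. Put $D_v = \vartheta_v - \vartheta_v'$. Taking the two limits successively in \eqref{eq: Nevanlinna} gives $k_v - k_v' = -c_vD_v$. Hence
\begin{equation} \label{eq: two points}
D_v = (x-x') + \sum_w a_{vw}c_wD_w, \qquad 0 = (x-x') + \sum_v c_vD_v,
\end{equation}
where the second equation holds because $F$ tends to zero at both points.

Let $T = (a_{vw}c_w)$. We have $c_w \leq \norm{g_w}\norm{g_w'}$. Applying the Cauchy--Schwarz inequality to the entries of $T^n$, written as sums over walks, shows that $T$ has spectral radius at most $1$. If the radius were $1$, then $T$ would have a nonnegative left eigenvector with eigenvalue $1$. Pairing it with the first equation in \eqref{eq: two points} would give $x = x'$. So the radius is less than $1$, and $D = (x-x')\sum_{n \geq 0} T^n(1,\dots,1)^{\mathsf{T}}$ has positive entries. This contradicts the second equation in \eqref{eq: two points}.
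\end{proof}

\section{Examples and applications} \label{sec: examples}

\subsection{Graph products of groups}

\begin{proof}[Proof of Corollary \ref{cor: groups}]
The group von Neumann algebra of $W$ is the graph product of those of the $W_v$ \cite{CF2017}. So the law of $\sum_v a_v$ is the $\Gamma$-convolution of the laws of the $a_v$, which are non-degenerate. The trace is faithful, so this law has the same null sets as the spectral resolution on $\ell^2(W)$. Thus (1) follows from Theorem \ref{thm: main}.

In (2), each $\mu_v$ is a symmetric two-point measure. Since $W$ is infinite, there are vertices $u \perp v$. Let $V_1$ be their component in $\Gamma^c$. The weights $\lambda_u = \lambda_v = 1$, with all other weights zero, are admissible and have $\kappa = 1$. So the law of $S_{V_1}$ has no atoms by Theorem \ref{thm: concentration}, and it is absolutely continuous by Theorem \ref{thm: main}. Its classical convolution with any probability measure is absolutely continuous.
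\end{proof}

\begin{example}[Right-angled buildings]
Let the $W_v$ be nontrivial finite groups, and let $a_v$ be the indicator function of $W_v \setminus \{1\}$. Then $\sum_v a_v$ is the adjacency operator on the chambers of a right-angled building. The law of $a_v$ is supported on $\{-1,|W_v|-1\}$. If $\Gamma$ has no central vertex, the singular spectrum is therefore a finite set of integers.
\end{example}

\subsection{Graph convolutions}

\begin{example}[Central vertices] \label{ex: central}
Let $v$ be central and let $\mu_v$ be singular continuous. For $w \neq v$, let $\mu_w$ be non-degenerate with $\mu_w(\{0\}) > 1 - 1/|V|$. The kernel projections of these $X_w$ have a nonzero meet, so the law of $S_{V-v}$ has an atom at $0$. Since $\mu$ is the classical convolution of this law with $\mu_v$, it dominates a positive multiple of $\mu_v$. So the hypothesis on $\Gamma$ in Theorem \ref{thm: main} is necessary.
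\end{example}

\begin{example}[A criterion for absolute continuity]
Under the hypotheses of Theorem \ref{thm: main}, $\mu$ is absolutely continuous as soon as $\kappa \geq 1$ for some admissible weights. If a single $\mu_v$ has no atoms, then $\mu$ even has a bounded density, however singular the inputs are. To see this, put weight $1$ on $v$ and on some $u \perp v$.
\end{example}

\begin{example}[The pentagon]
For the cycle on five vertices, the weights $\lambda_v = 1/2$ are admissible. So $\mu$ has a bounded density if $\sum_v m_v < 3$, and it is absolutely continuous if $\sum_v m_v = 3$ and the inputs are non-degenerate. This includes cases where all $m_v > 1/2$, in which every free pair $X_u + X_v$ has an eigenvalue.
\end{example}

\subsection{Digraph convolutions and their limits}

\begin{example}[Digraphs without cycles]
Some hypothesis on $G$ is needed in Theorem \ref{thm: digraph}. If $G$ has no edges, then $\boxplus_G$ is Boolean convolution. Every probability measure, including every singular continuous one, is the Boolean convolution of two equal measures.
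\end{example}

\begin{example}[Limit laws for multiregular digraphs]
The limit laws $\widehat{\mu}$ obtained in \cite[\S 5.4]{JOW2024} satisfy $K_{\widehat{\mu}} = \sum_i t_iK_{\nu_i}$, where $t_i > 0$ and
\[
K_{\nu_i}(z) = K_\mu\Bigl(z - \sum_j a_{i,j}K_{\nu_j}(z)\Bigr).
\]
The functions $t_iK_{\nu_i}$ solve \eqref{eq: system} with the matrix $(a_{i,j}/t_j)$ and with the Boolean powers $\mu^{\uplus t_i}$ as inputs. Suppose that $\mu$ is non-degenerate and that every index lies on a cycle of positive entries. By Proposition \ref{prop: weighted}, $\widehat{\mu}$ has no singular continuous part.
\end{example}

\end{document}
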